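\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{intro}{Theorem}
\newtheorem*{introconj}{Conjecture}

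\title{Serre's conjecture over $\F_9$ from six theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

We give a short proof of Ellenberg's theorem on the modularity of odd
representations $G_\Q \ra \GL_2(\F_9)$. Its geometric part comes from one
identity: six explicit theta series of weight one for $\Q(\sqrt5)$ are the
roots of a sextic $(X^2-a)^3-cX+b$, where $a,b,c$ have level one. We prove
this from Poisson summation and the valence formula for $\SL_2(\Z)$. It
replaces the appeal to the work of Hirzebruch and van der Geer on the
Hilbert modular surface of level $3$.

\section*{Introduction}

The following conjecture of Serre is now a theorem of Khare and
Wintenberger~\cite{KW}.

\begin{introconj}
Every odd irreducible two-dimensional representation of $G_\Q$ over a finite
field comes from a modular form.
\end{introconj}

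Before the general proof was found, several small fields were handled by
geometric arguments. The largest was $\F_9$, treated by
Ellenberg~\cite{Ell}. Our purpose is to simplify the proof of that case.

\begin{intro}
Every odd irreducible representation $\rb: G_\Q \ra \GL_2(\F_9)$ is modular.
\end{intro}

The main theorem of \cite{Ell} is this statement under additional hypotheses
at $3$ and $5$. (A reducible odd $\rb$ is modular in the sense that its
semisimplification comes from an Eisenstein series.)

Following an idea of Taylor~\cite{Tay}, Ellenberg finds $\rb$ in the
$3$-torsion of an abelian surface with real multiplication by $\Q(\sqrt5)$,
over a solvable totally real field. He starts from a theorem of Hirzebruch
and van der Geer \cite[VIII.2]{vdG}: the cusp forms of weight $2$ and level
$3$ span a space of dimension five, and map the moduli space birationally to
\[
S:\quad \sigma_1=\sigma_2=\sigma_4=0 \qquad \text{in } \P^5.
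\]
He then cuts a twist of $S$ with lines, controlling the reduction of the
resulting points at $3$ and $5$. The shortest treatment we know is that of
Allen, Khare and Thorne \cite[Theorem 2.5]{AKT}. They use later lifting
theorems to remove the local hypotheses, and take the abelian surface from
\cite[\S2.5]{Ell}, so that their proof also rests on the theorem of
Hirzebruch and van der Geer. The proof of the whole conjecture, even as
simplified by Dieulefait and Pacetti~\cite{DP}, needs an induction through
compatible systems, as well as $2$-adic and residually reducible lifting
theorems.

Our observation is that the geometry becomes elementary in weight one. The
theta series of the norm form of $\Q(\sqrt5,\sqrt{-3})/\Q(\sqrt5)$ have six
linear combinations $x_0,\dots,x_5$ which are permuted by
$\PSL_2(\F_9)\cong A_6$. A short estimate shows that there are no cusp forms
of level one and weight less than $5$, and this forces
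\[
\prod_{i=0}^5 (X-x_i)=(X^2-a)^3-cX+b.
\]
The equations of $S$ follow on putting $y_i=x_i^2-a$. The same estimate shows
that the $y_i$ give a birational map. Because $a,b,c$ have rational Fourier
coefficients, the twist of the moduli space by $\rb$ is then the surface
$\Tr s=\Tr s^2=\Tr s^4=0$ attached to a sextic algebra. We use no resolution
of cusps, no dimension formula, no structure theorem for a ring of Hilbert
modular forms, and no integral model.

\medskip

The rest of the strategy is borrowed. Cutting $S$ with the lines of a quadric
is Ellenberg's idea, and is a form of the Bring--Jerrard transformation. The
deduction of modularity in Section~\ref{s:mod}, and with it the freedom from
local hypotheses, is that of \cite{AKT}. Our tools also have a history.
Restriction to the diagonal underlies Gundlach's work on
$\Q(\sqrt5)$~\cite{Gun}, and Aoki~\cite{Aok} used derivatives along the
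diagonal to bound dimensions. The corresponding theta series of genus two
were studied by Freitag and Salvati Manni~\cite{FSM}. Finally, Gundlach built
his form of weight $15$ from differences of Eisenstein series of weight one
(see \cite{Bru}), so the forms $x_i$ may well occur in his work in another
guise.

\section*{Notation}

We write $G_K$ for the absolute Galois group of a number field $K\subset\C$,
and $\bar\chi_p$ for the mod $p$ cyclotomic character. Representations are
continuous. The $i$th elementary symmetric function in six variables is
$\sigma_i$, and $\omega=e^{2\pi i/3}$.

Put $\eps=(1+\sqrt5)/2$ and $\OO=\Z[\eps]$. The conjugate of
$\xi\in\Q(\sqrt5)$ is $\xi'$, and $\tr\xi=\xi+\xi'$. The element
$\delta=\eps\sqrt5$ is a totally positive generator of the different, and
\[
\tr\bigl((m+n\eps)/\delta\bigr)=m \qquad (m,n\in\Q).
\]
We identify $\OO/3\OO$ with $\F_9$. There $\eps^4=-1$, so $\eps$ generates
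$\F_9^*$.

Let $\Gamma=\SL_2(\OO)$, and let $\Gamma(3)$ be the kernel of the surjection
$\Gamma\ra\SL_2(\F_9)$. Since $\OO$ is Euclidean, $\Gamma$ is generated by
$J=\smat{0}{-1}{1}{0}$ and the $T_\beta=\smat{1}{\beta}{0}{1}$. We write $M_k$
for the space of modular forms of parallel weight $k$ for $\Gamma$. Fourier
series on $\HH^2$ are written in terms of
\[
e(\xi)=\exp\bigl(2\pi i(\xi z_1/\delta+\xi' z_2/\delta')\bigr).
\]

\section{Realizing $\rb$ on an abelian surface}

An {\em RM surface} will mean an abelian surface $A$ with an embedding
$\OO\ra\End(A)$ and an $\OO$-linear principal polarization. Then $A[3]$ is a
plane over $\F_9$ and $A[\sqrt5]$ is a plane over $\F_5$, and Galois acts on
each with cyclotomic determinant.

\begin{prop}\label{pr:main}
Let $K$ be totally real, and let $\rb:G_K\ra\GL_2(\F_9)$ have determinant
$\bar\chi_3$. There are a totally real solvable Galois extension $F/K$ and an
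RM surface $A/F$ such that
\begin{itemize}
\item $G_F$ acts on $A[3]$ by $\rb|G_F$;
\item the image of $G_F$ on $A[\sqrt5]$ contains $\SL_2(\F_5)$.
\end{itemize}
\end{prop}

The proof uses only the following general facts about moduli; see \cite{Rap}
and \cite{vdG}.

\begin{itemize}
\item[(M1)] RM surfaces have a coarse moduli space $Y/\Q$, with
$Y(\C)=\Gamma\backslash\HH^2$. Every element of $\C(Y)$ is a quotient of two
modular forms of the same weight. By the $q$-expansion principle, such a
quotient lies in $\Q(Y)$ if both forms have rational Fourier coefficients.

\item[(M2)] Let $V$ be the space of $\rb$, with the Galois-equivariant pairing
$\langle v,w\rangle=\omega^{\Tr_{\F_9/\F_3}\det(v,w)}$. RM surfaces with an
$\OO$-linear symplectic isomorphism $\phi:V\ra A[3]$ have a fine moduli space
$Y_{\rb}/K$, with $Y_{\rb}(\C)=\Gamma(3)\backslash\HH^2$. Over $\C$, the
covering $Y_{\rb}\ra Y$ is Galois with group $G=\PSL_2(\F_9)$, which acts by
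changing $\phi$.
\end{itemize}

\section{Proof of Proposition~\ref{pr:main}}

We first find equations for $Y_{\rb}$, and then solve them over a solvable
totally real field.

\subsection{Forms of level one}

\begin{lem}\label{le:bound}
If $k\le4$, a form in $M_k$ with constant term $0$ is zero. As $k\ra\infty$,
we have $\dim M_k\le k^2/50+O(k)$.
\end{lem}

\begin{proof}
Put $q=e(1)$ and $r=e(\eps)=\exp(2\pi i(z_1-z_2)/\sqrt5)$, so that
$e(m+n\eps)=q^mr^n$. On the diagonal $z_1=z_2=\tau$ we have $r=1$ and
$q=e^{2\pi i\tau}$. A nonzero $f\in M_k$ is a series in the $e(\xi)$ with
$\xi\in\OO$ zero or totally positive. Hence
\[
f=f_m(r)q^m+f_{m+1}(r)q^{m+1}+\cdots,
\]
where $m\ge0$, the $f_j$ are Laurent polynomials, and $f_m\ne0$.

Invariance under $\smat{\eps}{0}{0}{\eps^{-1}}$ shows that the set of $\xi$
occurring in $f$ is stable under multiplication by $\eps^{\pm2}$. Now
\[
\eps^2(m+n\eps)=(m+n)+(m+2n)\eps,\qquad
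\eps^{-2}(m+n\eps)=(2m-n)+(n-m)\eps.
\]
If $r^n$ occurs in $f_m$, the minimality of $m$ therefore gives $0\le n\le m$.
So $f_m$ is a polynomial of degree at most $m$.

Let $d$ be the order of vanishing of $f$ along the diagonal. Then $(r-1)^d$
divides $f_m$, so $d\le m$. The function $1/(z_1-z_2)$ transforms with
parallel weight $1$ under $\SL_2(\Z)$. Hence the restriction of
$f/(z_1-z_2)^d$ to the diagonal is a nonzero modular form of weight $2k+2d$
for $\SL_2(\Z)$, and it vanishes to order at least $m$ at infinity. The
valence formula gives
\[
12m\le 2k+2d\le 2k+2m, \qquad\text{that is,}\qquad m\le k/5.
\]
For $k\le 4$ we get $m=0$, so $f$ has nonzero constant term. In general,
filtering $M_k$ by the order in $q$ gives
$\dim M_k\le\sum_{0\le m\le k/5}(m+1)$.
\end{proof}

\subsection{Six theta series}

For $\mu\in\OO[\omega]/(\sqrt{-3})=\F_9$, define
\[
\theta_\mu=\sum_{\substack{\alpha\in\OO[\omega]\\ \alpha\equiv\mu \bmod \sqrt{-3}}}
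e(\alpha\bar\alpha/3).
\]
Let $\psi$ be the character $m+n\eps\mapsto\omega^m$ of $\F_9$. With $\Gamma$
acting in weight one, we have
\begin{equation}\label{eq:weil}
\theta_\mu|T_\beta=\psi(\beta\mu^2)\,\theta_\mu,\qquad
\theta_\mu|J=-\frac13\sum_{\nu\in\F_9}\psi(-2\mu\nu)\,\theta_\nu .
\end{equation}
The first formula holds because $\alpha\bar\alpha\equiv\mu^2 \bmod 3$. The
second is Poisson summation. Indeed, for the quadratic form
$\tr(\alpha\bar\alpha/3\delta)$, the lattice $\sqrt{-3}\,\OO[\omega]$ has index
$9$ in its dual $\OO[\omega]$, and the two real places contribute the factor
$(z_1/i)(z_2/i)=-z_1z_2$. Since $\sum_\mu\psi(\mu^2)=-3$, the
formulas~\eqref{eq:weil} are those defining the Weil representation of
$\SL_2(\F_9)$~\cite{Ger}. In particular $\Gamma(3)$ fixes every $\theta_\mu$.

As $\theta_{-\mu}=\theta_\mu$, there are five series: $\theta_0$, and
$t_k=2\theta_{\eps^k}$ for $k\in\Z/4\Z$. They are linearly independent, since
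the translations act on them by distinct characters. For $j=0,1,2$ put
\[
x_j=\theta_0-\omega^jt_0-\omega^{-j}t_2,\qquad
x_{j+3}=-\theta_0+\omega^jt_1+\omega^{-j}t_3 .
\]
The $x_i$ span the same five-dimensional space, so $\sum x_i=0$ is the only
linear relation among them. In particular $x_i\neq0$, and $x_i\ne\pm x_j$ for
$i\ne j$.

\begin{lem}\label{le:perm}
The group $\Gamma$ permutes $x_0,\dots,x_5$, through an isomorphism
$G\cong A_6$.
\end{lem}

\begin{proof}
By \eqref{eq:weil}, $T_1$ acts as $(012)(345)$ and $T_\eps$ as $(345)$. The
sum $\psi(\eps^n)+\psi(-\eps^n)$ is $2$ if $n\equiv1 \bmod 4$, and $-1$
otherwise. Writing $t=t_0+t_1+t_2+t_3$, we get
\[
\theta_0|J=-\tfrac13(\theta_0+t),\qquad
t_k|J=\tfrac13(t-2\theta_0)-t_{1-k}.
\]
Substituting, we see that $J$ acts as $(14)(25)$. These three permutations are
even. The group they generate contains $(012)$, $(345)$ and $(045)$, so it is
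$A_6$. The action factors through $G$, and both groups have order $360$.
\end{proof}

\begin{lem}\label{le:sextic}
There are algebraically independent forms $a\in M_2$, $b\in M_6$, $c\in M_5$,
with rational Fourier coefficients, such that
\begin{equation}\label{eq:sextic}
\prod_{i=0}^5(X-x_i)=(X^2-a)^3-cX+b .
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{le:perm}, $\sigma_k(x)\in M_k$. Its Fourier coefficients are
rational, because replacing $\omega$ by $\omega^2$ permutes the $x_i$. The
constant terms of the $x_i$ are $1,1,1,-1,-1,-1$, the roots of $(X^2-1)^3$.
Put $a=-\sigma_2(x)/3$, which has constant term $1$. Then the four forms
\[
\sigma_3(x),\qquad \sigma_4(x)-3a^2,\qquad c=\sigma_5(x),\qquad
b=\sigma_6(x)+a^3
\]
have constant term $0$. The first two vanish by Lemma~\ref{le:bound}, which
proves \eqref{eq:sextic}. We have $c\ne0$, since $-x_0$ is not a root of
\eqref{eq:sextic}.

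On the diagonal, $a$ restricts to $E_4$, $b$ to a multiple of $\Delta$, and $c$
to a cusp form of weight $10$, hence to $0$. Suppose that $b$ also restricted
to $0$. Then $x_0,x_1,x_2$ would restrict to square roots of $E_4$ with
constant term $1$, so they would agree on the diagonal, and $t_0$ would vanish
there. This is false, as $t_0(i,i)>0$. Thus the restrictions of $a$ and $b$ are
algebraically independent. A polynomial relation among $a,b,c$ is therefore
divisible by the third variable. Since $c\ne0$, we may cancel that variable,
and by induction on the degree the relation is trivial.
\end{proof}

\subsection{Equations for the moduli space}

Put $y_i=x_i^2-a$. These are six distinct forms of weight $2$. By
\eqref{eq:sextic} we have $y_i^3+b=cx_i$, and squaring gives
\begin{equation}\label{eq:y}
\prod_{i=0}^5(X-y_i)=(X^3+b)^2-c^2(X+a).
\end{equation}
There are no terms in $X^5$, $X^4$ or $X^2$. So $y=(y_0:\dots:y_5)$ is a
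rational map from $\Gamma(3)\backslash\HH^2$ to the variety $S\subset\P^5$
defined by $\sigma_1=\sigma_2=\sigma_4=0$. The next lemma recovers the model
of Hirzebruch and van der Geer.

\begin{lem}\label{le:bir}
The variety $S$ is an irreducible surface, and $y$ is birational.
\end{lem}

\begin{proof}
Let $k_0=\C(b/a^3,c^2/a^5)$, the field of quotients of elements of $\C[a,b,c]$
of equal weight. We claim that $[\C(Y):k_0]\le2$. If not, clearing
denominators gives three forms of the same weight which are linearly
independent over $\C[a,b,c]$. The weight $k$ part of this ring has dimension
$k^2/120+O(k)$, so $\dim M_k\ge k^2/40+O(k)$, contrary to
Lemma~\ref{le:bound}. Hence $[\C(Y_{\rb}):k_0]\le720$.

The quotient $S/S_6$ is the weighted projective plane with coordinates
$\sigma_3,\sigma_5,\sigma_6$. By \eqref{eq:y}, these pull back to the
algebraically independent forms $-2b$, $c^2$ and $b^2-ac^2$. So the function
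field of $S/S_6$ is identified with $k_0$. Since
$a=(\sigma_3^2-4\sigma_6)/4\sigma_5$ is homogeneous of degree one in the $y_i$,
the function field of the image of $y$ is
\[
N=k_0(u_0,\dots,u_5),\qquad u_i=y_i/a .
\]
This is the splitting field of a sextic over $k_0$, and its Galois group
contains $A_6$ by Lemma~\ref{le:perm}. The discriminant of
$X^6-\sigma_3X^3-\sigma_5X+\sigma_6$ has degree $5$ in $\sigma_6$, so it is not
a square in $\C(\sigma_3,\sigma_5,\sigma_6)$. The group is therefore $S_6$.
Thus $[N:k_0]=720$, and $N=\C(Y_{\rb})$.

It also follows that the image of $y$ contains the whole generic fibre of the
finite map $S\ra S/S_6$. Every component of $S$ has dimension at least $2$, and
so meets that fibre. Hence the image is dense in $S$.
\end{proof}

We now bring in $\rb$. Its determinant takes the values $\pm1$, which are
squares in $\F_9$. So its projectivization is a homomorphism
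$\pi:G_K\ra G\cong A_6$, where $G$ is identified with $A_6$ by its action on
the $u_i$. Let
\[
L=\{s\in\bar\Q^6:\ \gamma(s_i)=s_{\pi(\gamma)i}\ \text{ for all }
\gamma\in G_K \text{ and all } i\}
\]
be the corresponding \'etale $K$-algebra of degree six. In the projective space
$\P(L)$ of lines in $L$, define varieties over $K$ by
\[
Q:\ \Tr s=\Tr s^2=0,\qquad\qquad S_L:\ \Tr s=\Tr s^2=\Tr s^4=0 .
\]
Then $Q$ is a smooth quadric threefold. By Newton's identities, the isomorphism
$L\otimes_K\C=\C^6$ identifies $S_L$ with $S$ over $\C$.

\begin{lem}\label{le:twist}
The birational map $y:Y_{\rb}\dashrightarrow S_L$ is defined over $K$.
\end{lem}

\begin{proof}
An element $\gamma\in\Aut(\C/K)$ sends a point $(A,\phi)$ of $Y_{\rb}(\C)$ to
$(\gamma A,\ \gamma\circ\phi\circ\rb(\gamma)^{-1})$. Hence, as automorphisms of
$\C(Y_{\rb})$,
\[
\gamma g\gamma^{-1}=\pi(\gamma)\,g\,\pi(\gamma)^{-1}\qquad(g\in G).
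\]
By \eqref{eq:y} and (M1), the $u_i$ are the roots of a polynomial over $\Q(Y)$,
so $\gamma$ permutes them. The permutation induced by
$\pi(\gamma)^{-1}\gamma$ centralizes $A_6$, and is therefore trivial. Thus
$\gamma u_i=u_{\pi(\gamma)i}$, which says that the map to $\P(L)$ commutes with
$\gamma$.
\end{proof}

\subsection{Real places}

\begin{lem}\label{le:real}
At each real place of $K$, the form $\Tr s^2$ has signature $(3,2)$ on the
hyperplane $\Tr s=0$, and some real line in $Q$ meets $S_L$ in exactly four
distinct points, all real.
\end{lem}

\begin{proof}
Complex conjugation acts on $V$ with eigenvalues $1$ and $-1$. Its image in
$A_6$ has order two, so it is a double transposition, say $(12)(45)$. The real
elements of trace zero are then given by
\[
s_j=v_0+\omega^jv_1+\omega^{-j}v_2,\qquad
s_{j+3}=-v_0+\omega^jv_3+\omega^{-j}v_4\qquad(j=0,1,2)
\]
with $v\in\R^5$. We have $\Tr s^2=6(v_0^2+v_1v_2+v_3v_4)$, of signature
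$(3,2)$. Where this form vanishes,
\[
\Tr s^4=12\bigl(v_0(v_1^3+v_2^3-v_3^3-v_4^3)-v_0^4-3v_1v_2v_3v_4\bigr).
\]
The line $v=(-\lambda,\ \lambda,\ 2-\lambda,\ 1,\ -2\lambda)$ lies in $Q$, and
on it
\[
\Tr s^4=-12\lambda\,(9\lambda^3+12\lambda^2-24\lambda+7).
\]
The cubic factor takes the values $-56,\,7,\,-7/8,\,4$ at
$\lambda=-3,\,0,\,1/2,\,1$. So it has three distinct nonzero real roots.
\end{proof}

\subsection{Choosing a global line}

By weak approximation and Gram--Schmidt, the quadratic form defining $Q$ can be
diagonalized over $K$ with three totally positive and two totally negative
coefficients. After adjoining square roots of totally positive numbers, we
obtain a totally real field $K'$ over which these coefficients are
$1,1,1,-1,-1$. So $Q$ is split over $K'$, and its variety of lines $\Lambda$ is
isomorphic to $\P^3$ over $K'$. Put
\[
I=\{(\ell,s)\in\Lambda\times S_L:\ s\in\ell\}.
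\]
The projection $I\ra\Lambda$ is generically finite of degree $4$. The
projection $I\ra S_L$ is a smooth conic bundle. Hence $I$ is irreducible, and
the field $K'(S_L)$ is algebraically closed in $K'(I)$.

By Lemma~\ref{le:twist}, $K'(S_L)=K'(Y_{\rb})$. Let $\mathcal A$ be the
universal RM surface over this field. The geometric monodromy of
$\mathcal A[\sqrt5]$ is the image of $\Gamma(3)$ modulo $\sqrt5$. This is
$\SL_2(\F_5)$, as one sees from $T_3$ and its transpose. It follows that the
Galois group of $K'(I)(\mathcal A[\sqrt5])$ over $K'(I)$ contains
$\SL_2(\F_5)$. Let $\Omega$ be the Galois closure of
$K'(I)(\mathcal A[\sqrt5])$ over $K'(\Lambda)$.

We apply Hilbert's irreducibility theorem in the following form
\cite[\S\S3.3--3.5]{Ser}: the points of $\Lambda(K')$ which avoid a given proper
closed subset, and at which $\Omega/K'(\Lambda)$ specializes to a field
extension with the same Galois group, are dense in
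$\prod_{v\mid\infty}\Lambda(K'_v)$. Outside a curve, $S_L$ is isomorphic to an
open subset of $Y_{\rb}$. The lines meeting that curve form a family of
dimension at most $2$, and we avoid them. By Lemma~\ref{le:real}, meeting $S_L$
in four distinct real points is a nonempty open condition at each real place.
So we may choose such a point $\ell\in\Lambda(K')$ which also satisfies all
these conditions.

Then $\ell\cap S_L$ is the spectrum of a totally real quartic extension
$F_1/K'$, and gives a point of $Y_{\rb}(F_1)$. The corresponding RM surface
$A/F_1$ has $A[3]\cong V$, and its Galois image on $A[\sqrt5]$ contains
$\SL_2(\F_5)$. Let $F$ be the Galois closure of $F_1/K$. It is totally real. It
is solvable over $K$, because $F_1$ is reached from $K$ by extensions of degree
at most $4$. As $\SL_2(\F_5)$ is perfect, it is still contained in the image of
$G_F$. Proposition~\ref{pr:main} is proved. \qed

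\section{Modularity}\label{s:mod}

Let $F$ be totally real. A representation $G_F\ra\GL_2(\bar\Q_p)$ has {\em
weight two} if it is totally odd, finitely ramified, and de Rham above $p$,
with the Hodge--Tate weights of an elliptic curve at every embedding. It is
{\em modular} if it is attached to a cuspidal Hilbert eigenform of parallel
weight two. A mod $p$ representation is modular if it is the reduction of a
modular one. We need five standard results. None of them depends on Serre's
conjecture or is particular to $\F_9$.

\begin{thm}\label{th:tools}
Let $F$ be a totally real number field.
\begin{enumerate}
\item[(a)] A totally odd irreducible representation $G_F\ra\GL_2(\bar\F_3)$
with solvable image is modular.

\item[(b)] Let $p$ be odd, and let $\rho:G_F\ra\GL_2(\bar\Q_p)$ have weight
two. If its reduction is modular, and is absolutely irreducible on
$G_{F(\zeta_p)}$, then $\rho$ is modular.

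\item[(c)] A totally odd representation $G_F\ra\GL_2(\bar\F_3)$ which is
irreducible on $G_{F(\zeta_3)}$ has a lift of weight two.

\item[(d)] Let $F'/F$ be a totally real solvable Galois extension. If the
restriction of $\rho:G_F\ra\GL_2(\bar\Q_p)$ to $G_{F'}$ is irreducible and
modular, then $\rho$ is modular.

\item[(e)] Every representation $G_F\ra\GL_2(\F_5)$ with determinant
$\bar\chi_5$ is isomorphic to $E[5]$ for an elliptic curve $E/F$ whose Galois
image on $E[3]$ contains $\SL_2(\F_3)$.
\end{enumerate}
\end{thm}

\begin{proof}
In (a), the image lifts to $\GL_2(\C)$ by the Fong--Swan theorem, and one
applies the theorem of Langlands and Tunnell \cite{Lan,Tun} as in
\cite[Chapter 5]{Wil}. Part (b) is Kisin's lifting theorem~\cite{Kis} with its
later refinements; see \cite[Theorem 9.3]{KT} and \cite[Theorem 2.3]{AKT}. Part
(c) is \cite[Theorem 2.2]{AKT}, which rests on \cite{Sno}. Part (d) is cyclic
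base change and descent~\cite{Lan}. Part (e) is \cite[Theorem 1.2]{SBT}.
\end{proof}

\begin{thm}
Every odd irreducible representation $\rb:G_\Q\ra\GL_2(\F_9)$ is modular.
\end{thm}

\begin{proof}
Complex conjugation has distinct eigenvalues in $\F_9$, so $\rb$ is absolutely
irreducible. By (a), we may assume that its image is not solvable. The image
then remains nonsolvable, and hence absolutely irreducible, in any tower of
solvable Galois extensions. By (c), $\rb$ has a lift $\rho$ of weight two.

The character $\bar\chi_3^{-1}\det\rb$ is even, so it cuts out a totally real
cyclic extension $K/\Q$. Let $F/K$ and $A/F$ be given by
Proposition~\ref{pr:main} applied to $\rb|G_K$. Choose $E/F$ as in (e), with
$E[5]\cong A[\sqrt5]$.

The Tate modules of $E$ form a compatible system, so if one of them is modular,
all are. The same holds for the two-dimensional Tate modules of $A$ at the
primes of $\OO$. Now $E[3]$ is modular by (a), and $G_{F(\zeta_3)}$ acts on it
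with image $\SL_2(\F_3)$. By (b), the $3$-adic Tate module of $E$ is modular.
Hence $E[5]\cong A[\sqrt5]$ is modular. The group $G_{F(\zeta_5)}$ acts on
$A[\sqrt5]$ with image $\SL_2(\F_5)$, so by (b) the $\sqrt5$-adic Tate module
of $A$ is modular. Hence $A[3]\cong\rb|G_F$ is modular.

A third application of (b) shows that $\rho|G_F$ is modular. Applying (d) to
$F/K$ and then to $K/\Q$, we conclude that $\rho$ is modular, and so is $\rb$.
\end{proof}

\end{document}
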